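\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Ultra-discrete Toda lattices of all affine types]{Isolevel sets of the ultra-discrete periodic Toda lattices of all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue and Takenawa conjectured, and later proved, that a generic isolevel set of the ultra-discrete periodic Toda lattice is a tropical Jacobian. We extend this to the Toda lattice of every affine root system, the exceptional ones included, and to every isolevel set of its phase space. Each of these sets is an explicit real torus divided by a finite reflection group, and the evolution is a translation. We count the lattice points of the regular isolevel sets. Outside type $A_{2n}$ we also realize these sets through Prym varieties of tropical curves with a Weyl group action.
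\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview}

The ultra-discrete periodic Toda lattice (UD-pToda) is a piecewise-linear map closely related to the periodic box and ball system. In \cite{IT08} Inoue and Takenawa conjectured that its generic isolevel set is isomorphic to the Jacobian \cite{MZ} of a tropical hyperelliptic curve, that lattice points correspond to lattice points, and that the evolution becomes a translation. They constructed the isomorphism in low genus. Afterwards they obtained it in every genus by means of tropical theta functions \cite{IT09a,IT09b}. A generalization within type $A$ was studied in \cite{II}, and non-generic conserved quantities in \cite{Tak}. For the box and ball system, solitons of equal length are treated in \cite{KTT}, where quotients by symmetric groups appear. See \cite{IKT} for a survey.

The classical periodic Toda lattice exists for every affine root system \cite{AvM}, and its flow lies on a Prym variety of a curve with a Weyl group action \cite{MS}. Discrete time versions, the $Q$-systems, are Liouville integrable in finite and affine type \cite{HKKR,Wil}. The related spectral curves are studied in \cite{KM,Bri}. We know of no description of the ultra-discrete isolevel sets outside type $A$.

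In this paper we give such a description for all types at once, with no genericity assumption (Theorem \ref{main}). In place of an eigenvector map we cut the affine Dynkin diagram at an inactive node and record the scattering data of the resulting open lattice. The main difficulty is to show that the result does not depend on the cut. We do so by letting the level grow linearly in time, which turns the periodic lattice itself into a scattering system. The same method gives the isomorphism of \cite{IT08,IT09b} for the UD-pToda (Theorem \ref{thm:A}).

Two ingredients have precedents in type $A$. The lattice is opened at an inactive site in \cite{IT09b}, and Kobayashi and Tsujimoto \cite{KT} showed that the open ultra-discrete Toda lattice preserves the Smith normal form of a bidiagonal matrix. Lemma \ref{lem:H} is a Lie-theoretic relative of the latter fact.

\subsection{The lattice of a root system and the main result}

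Let $R$ be an irreducible reduced root system of rank $g$ in a Euclidean space $V$. We write $\cW$ for the Weyl group, $\alpha^\vee=2\alpha/(\alpha,\alpha)$ for the coroots, and $Q^\vee$, $P^\vee$ for the coroot and coweight lattices. Let $\alpha_1,\dots,\alpha_g$ be the simple roots, $\omega_1,\dots,\omega_g$ the fundamental weights and $\vartheta=-\alpha_0$ the highest root. Set $I=\{0,\dots,g\}$, and define $a_j$ by $\sum_{j\in I}a_j\alpha_j=0$, $a_0=1$. Write $[a]_+=\max[a,0]$.

The ultra-discrete periodic Toda lattice of $R$ at level $L\in\R$ is the equation
\begin{equation}\label{toda}
x^{t+1}-2x^t+x^{t-1}=\sum_{j\in I}[-y_j(x^t)]_+\,\alpha_j^\vee,
\qquad y_j(x)=(\alpha_j,x)+\delta_{j0}L,
\end{equation}
for $x^t\in V$, $t\in\Z$. It is obtained by setting $x^t=\sum_j\tau_j^t\alpha_j^\vee$ in the ultra-discrete $Q$-system of the affine Cartan matrix,
\[
\tau_j^{t+1}+\tau_j^{t-1}=\max\Bigl[2\tau_j^t,\ -\delta_{j0}L-\sum_{k\ne j}(\alpha_j,\alpha_k^\vee)\tau_k^t\Bigr].
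\]
The $j$-th term of \eqref{toda} depends only on the half-space $y_j\geq0$, so twisted affine root systems give no further equations. In type $A$, \eqref{toda} is the infinite lattice with a periodic boundary condition. The UD-pToda is the same infinite lattice with a helical boundary condition (see \S\ref{sec:A}).

A state is a triple $(L,x,v)=(L,x^0,x^1-x^0)\in\R\times V^2$, and $T$ denotes the time evolution. The phase space is
\[
\cT=\{(L,x,v)\mid y_j(x^t)>0\text{ for some }j\in I,\ t\in\Z\}.
\]
It contains all states with $L>0$, because $\sum_ja_jy_j=L$. In \S\ref{sec:cons} we attach to each state of $\cT$ a conserved vector $\lambda\in V$. Its coordinates $(\omega_k,\lambda)$ are tropical polynomials read off from a Lax operator. Let $\cT_{L,\lambda}\subset\cT$ be the isolevel set.

For $v,\mu\in V$ define
\begin{equation}\label{K}
\begin{gathered}
K_{L,v}\,\mu=L\mu+\sum_{\alpha>0}|(\alpha,v)|\,(\alpha,\mu)\,\alpha^\vee,\\
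\rho(v)=\frac12\sum_{\alpha>0}|(\alpha,v)|\,\alpha^\vee,\qquad
\|v\|=\max_{w\in\cW}\sum_{j\in I}a_j[(\alpha_j,wv)]_+ .
\end{gathered}
\end{equation}
The operator $K_{L,v}$ is symmetric, and $K_{L,wv}=wK_{L,v}w^{-1}$. For simply-laced $R$ it is the Hessian of the cubic prepotential of five-dimensional gauge theory \cite{IMS}. The group $Q^\vee\rtimes\cW$ acts on $\R\times V^2$ by
\begin{equation}\label{action}
(\mu,w):\ (L,z,v)\mapsto(L,\ wz+K_{L,wv}\,\mu,\ wv).
\end{equation}
We set $\cY=\{(L,z,v)\mid L+\|v\|>0\}/(Q^\vee\rtimes\cW)$.

\begin{theorem}\label{main}
{\rm (i)} The set $\cT_{L,\lambda}$ is nonempty if and only if $\lambda$ is dominant and $p:=L+\|\lambda\|>0$. In this case all eigenvalues of $K_{L,\lambda}$ are at least $p$, so that $J_{L,\lambda}=V/K_{L,\lambda}Q^\vee$ is a $g$-dimensional torus.

{\rm (ii)} There is a homeomorphism $\Phi:\cT\to\cY$ which turns $T$ into $(L,z,v)\mapsto(L,z+v,v)$. On each nonempty isolevel set it gives
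\[
\cT_{L,\lambda}\simeq J_{L,\lambda}/\cW_\lambda,\qquad T:\ z\mapsto z+\lambda,
\]
where $\cW_\lambda$ is the stabilizer of $\lambda$. For regular $\lambda$ this is a piecewise-linear isomorphism $\cT_{L,\lambda}\simeq J_{L,\lambda}$.

{\rm (iii)} Suppose moreover that $L\in\Z$ and $\lambda\in P^\vee$. The states of $\cT_{L,\lambda}$ with $x,v\in P^\vee$ correspond to the classes of the points $z\in\rho(\lambda)+P^\vee$. For regular $\lambda$ their number is $\det\bigl((\alpha_i,K_{L,\lambda}\alpha_j^\vee)\bigr)_{1\le i,j\le g}$.

{\rm (iv)} On the complement of $\cT$ in $\R\times V^2$ the map $T$ is linear and has finite order.
\end{theorem}

Thus the theorem accounts for every solution of \eqref{toda}. The inequality $p>0$ takes the place of the condition $C_{-1}>2C_0$ of \cite{IT08}.

\subsection{Content}

In \S\ref{sec:cons} we construct the conserved quantities and find their range. In \S\ref{sec:scat} we study scattering data and their behaviour under a cut. Theorem \ref{main} is proved in \S\ref{sec:iso}. In \S\ref{sec:prym} we relate $J_{L,\lambda}$ to a tropical curve, and in \S\ref{sec:A} we return to the UD-pToda. Standard facts on affine Weyl groups and integrable modules are taken from \cite{Kac}.

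\section{Conserved quantities}\label{sec:cons}

\subsection{Open lattices and the lattice with moving level}

Let $\hat V=V\oplus\R\delta\oplus\R d$, where $\delta$ and $d$ are isotropic, orthogonal to $V$, and $(\delta,d)=1$. The affine simple roots are $\beta_j=\alpha_j+\delta_{j0}\delta$. Set $y_j(x)=(\beta_j,x)$ for $x\in\hat V$, and let $s_j$ be the reflection in $\beta_j$. For $S\subset I$ define $T_S:\hat V^2\to\hat V^2$ by
\[
T_S(x,v)=\Bigl(x+v,\ v+\sum_{j\in S}[-y_j(x+v)]_+\beta_j^\vee\Bigr).
\]
This is a piecewise-linear homeomorphism whose linear pieces are symplectic. The map $T_\emptyset$ is the free motion. Along a trajectory we write $(x^t,v^t)=T_S^t(x,v)$ and $y_j^t=y_j(x^t)$.

The pairs with $(\delta,v)=0$, taken modulo $\R\delta$ in both entries, form the space $\R\times V^2$ with $L=(\delta,x)$. There $T_I$ induces $T$. When $(\delta,v)>0$, the level $(\delta,x^t)$ grows linearly. We set
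\[
\cX_S=\hat V^2\quad(S\neq I),\qquad \cX_I=\{(x,v)\mid(\delta,v)>0\}.
\]

Let $\cW_S$ be the group generated by the $s_j$ with $j\in S$. Call $v$ \emph{$S$-dominant} if $y_j(v)\ge0$ for all $j\in S$. The group $\cW_S$ acts properly discontinuously on the velocities occurring in $\cX_S$. Each orbit contains exactly one $S$-dominant vector, whose stabilizer is finite and is generated by the $s_j$, $j\in S$, that fix it.

For $S\ne I$ we call $T_S$ an \emph{open lattice}. In this case $V_S=\sum_{j\in S}\R\beta_j$ is positive definite, and the components orthogonal to $V_S$ move freely.

The affine Dynkin diagram is bipartite unless $R=A_{N-1}$ with $N$ odd. In that case we \emph{unfold} it to the diagram of $R'=A_{2N-1}$. Namely, choose a linear injection $\iota:\hat V\to\hat V'$ with
\[
\iota\beta_j=\beta'_j+\beta'_{j+N},\qquad y'_j\circ\iota=y'_{j+N}\circ\iota=y_j .
\]
It intertwines $s_j$ with $s'_js'_{j+N}$, and $T_S$ with $T_{S\cup(S+N)}$. It doubles the level, and it sends $v\in V\subset\R^N$ to $(v,v)\in\R^{2N}$.

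\subsection{Lax operator}

Suppose that the diagram is bipartite, with colour classes $I_+$ and $I_-$, and put $S_\pm=S\cap I_\pm$. Let $\mathfrak g_S$ be the semisimple ($S\neq I$) or affine ($S=I$) Lie algebra with simple roots $\beta_j$ and Chevalley generators $e_j,f_j$ $(j\in S)$.

Let $M$ be an integrable $\mathfrak g_S$-module with finite-dimensional weight spaces $M_\mu$, $\mu\in\hat V$. We assume that $M$ has a nondegenerate symmetric form for which the weight spaces are orthogonal and $e_j$ is adjoint to $f_j$. We shall use irreducible highest weight modules, the loop modules $M(\omega)\otimes\C[\zeta^{\pm1}]$ of $\mathfrak g_I$, and their restrictions to smaller $S$. Here $M(\omega)$ is the finite-dimensional irreducible module of type $R$ with extremal weight $\omega$.

Extend the scalars to finite sums of real powers of a variable $q$, and let $q^v$ act on $M_\mu$ by $q^{(\mu,v)}$. Set
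\[
X(x)=\prod_{j\in S_+}\exp(q^{-y_j(x)}e_j),\qquad
Y(x)=\prod_{j\in S_-}\exp(q^{-y_j(x)}f_j).
\]
All the exponentials here commute with each other. Hence the Lax operator has two factorizations:
\begin{equation}\label{lax}
B(x,v):=X(x)\,q^v\,Y(x)=Y(x+v)\,q^v\,X(x+v).
\end{equation}
The \emph{degree} of an operator is the supremum of the exponents of $q$ in its matrix entries. Let $H^M_S(x,v)$ be the degree of $B(x,v)$. As the $\beta_j$ are linearly independent, nothing cancels in the expansion of \eqref{lax}, and
\begin{equation}\label{H}
H_S^M(x,v)=\sup\ \frac12\Bigl[(\mu+\mu',v)-\sum_{j\in S}n_j(y_j^0+y_j^1)\Bigr].
\end{equation}
The supremum is over all $\mu$ and $n_j\geq0$ for which $\prod_{S_+}e_j^{n_j}\prod_{S_-}f_j^{n_j}:M_\mu\to M_{\mu'}$ is nonzero. In particular $H_S^M\ge H^M_\emptyset=\sup_\mu(\mu,v)$.

\begin{lemma}\label{lem:H}
{\rm (i)} $H_S^M\circ T_S=H_S^M$.

{\rm (ii)} If $i\in S$ and $\max[y_i^0,y_i^1]\ge0$, then $H_S^M(x,v)=H^M_{S\setminus i}(x,v)$.

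{\rm (iii)} If $M$ is a highest weight module of $\mathfrak g_S$, then $H_S^M$ is finite on $\cX_S$.
\end{lemma}

\begin{proof}
Call an operator \emph{unimodular} if it and its inverse have degree $\le0$. Multiplication by such an operator preserves the degree. An element of the $j$-th $SL_2$ whose entries have degree $\le0$ acts unimodularly.

(i) Put $c_j=q^{-y_j^1}$ and $m_j=[-y_j^1]_+$. The adjoint of $B(x^1,v^1)$ is
\[
\prod_{j\in S_-}\bigl(\exp(c_je_j)\,q^{m_j\beta_j^\vee}\bigr)\cdot q^v\cdot
\prod_{j\in S_+}\bigl(q^{m_j\beta_j^\vee}\exp(c_jf_j)\bigr).
\]
We have $\exp(c_je_j)q^{m_j\beta_j^\vee}=k_j\exp(c_jf_j)$ with $k_j$ unimodular in the $j$-th $SL_2$. This is clear for $m_j=0$, and for $m_j>0$ it is the identity
\[
\begin{pmatrix}1&c\\0&1\end{pmatrix}\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}
=\begin{pmatrix}0&1\\-1&c^{-1}\end{pmatrix}\begin{pmatrix}1&0\\c&1\end{pmatrix}.
\]
Use this relation for $j\in S_-$ and its adjoint for $j\in S_+$. Since the $SL_2$'s of one colour commute, the adjoint of $B(x^1,v^1)$ equals $kY(x^1)q^vX(x^1)k'=kB(x,v)k'$ with $k,k'$ unimodular.

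(ii) In one of the two factorizations \eqref{lax} the $i$-th exponential is unimodular. It can be moved to an end of the product and dropped.

(iii) Only $S=I$ needs an argument. A weight has the form $\mu=\bar\mu+ld-m\delta$ with $\bar\mu\in V$ and $l$ fixed, and we may normalize so that $m\ge0$. Since $(\mu,\mu)$ is largest at the highest weight, $|\bar\mu|=O(\sqrt{1+m})$. Consider a term of \eqref{H}, and let $m,m'$ belong to $\mu,\mu'$. Then $\mu+\sum_{I_+}n_j\beta_j$ is also a weight, with $\delta$-coefficient $-m$ or $-m'$. The $\alpha_j$ of one colour are linearly independent, so all $n_j$ are $O(\sqrt{1+m+m'})$. The term is therefore at most $-\frac12(m+m')(\delta,v)+O(\sqrt{1+m+m'})$, which is bounded above.
\end{proof}

From now on $R$ is arbitrary.

\begin{proposition}\label{prop:free}
Let $u\in\cX_S$.

{\rm (i)} The $T_S$-trajectory of $u$ has $y_j^t\ge0$ for all $j\in S$ and all large $t$. Thus $v^t$ is eventually a constant $S$-dominant vector $\lambda_S(u)$.

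{\rm (ii)} If $i\in S$ and $\max[y_i^0,y_i^1]\ge0$, then $\lambda_S(u)\in\cW_S\,\lambda_{S\setminus i}(u)$.
\end{proposition}

\begin{proof}
The injection $\iota$ maps orbits into orbits and dominant vectors to dominant vectors. So we may assume that the diagram is bipartite.

(i) Let $M$ have a strictly dominant highest weight $\Lambda$. Then $(\Lambda,v^t)\le H_S^M(u)<\infty$ for all $t$, so $\sum_{t>0}[-y_j^t]_+<\infty$ for $j\in S$. Hence $v^t$ tends to an $S$-dominant limit $v^\infty$, and $\liminf_t y_j^t\ge0$.

The set $S_0=\{j\in S\mid y_j(v^\infty)=0\}$ is not $I$, and for large $t$ the trajectory obeys $T_{S_0}$. Project this part of it to $V_{S_0}$. There $v^t\to0$. By \eqref{H}, for each finite-dimensional $\mathfrak g_{S_0}$-module $M'$ the conserved quantity $H^{M'}_{S_0}$ is $\le0$. Since it bounds $(\mu,v^t)$ for every weight $\mu$ of $M'$, the projected velocity is $0$. So $v^t$ is eventually constant, which gives (i).

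(ii) Let $M$ have highest weight $\Lambda$. By (i) and Lemma \ref{lem:H},
\[
\sup_\mu(\mu,\lambda_S(u))=H^M_S(u)=H^M_{S\setminus i}(u)=\sup_\mu(\mu,\lambda_{S\setminus i}(u)).
\]
Now $\sup_\mu(\mu,v)=(\Lambda,v^+)$, where $v^+$ is the $S$-dominant conjugate of $v$. Letting $\Lambda$ vary proves the claim; for $S\ne I$ the components orthogonal to $V_S$ agree trivially.
\end{proof}

\subsection{The range of the conserved quantities}

Let $u\in\cT$, and choose $i,t$ with $y_i^t>0$. Define $\lambda(u)\in V$ as the dominant $\cW$-conjugate of $\lambda_{I\setminus i}(T^tu)$ modulo $\delta$.

In the bipartite case write $H^\omega$ for $H_I^M$, where $M$ is the loop module of $M(\omega)$. By \eqref{H}, on $\R\times V^2$ this is a maximum of finitely many linear forms. Lemma \ref{lem:H} gives
\begin{equation}\label{Hlambda}
H^\omega(u)=\max_{w\in\cW}(w\omega,\lambda(u)),\qquad\text{so}\qquad H^{\omega_k}(u)=(\omega_k,\lambda(u)).
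\end{equation}
In the remaining case the same argument shows that $\lambda(\iota u)$ is conjugate to $\iota\lambda(u)$. In all cases, then, $\lambda$ is independent of $(i,t)$, continuous and $T$-invariant.

\begin{proposition}\label{prop:range}
The map $(L,\lambda)$ is a proper surjection from $\cT$ onto the set of pairs with $\lambda$ dominant and $L+\|\lambda\|>0$. Outside $\cT$ the map $T$ is linear and has finite order.
\end{proposition}

\begin{proof}
Suppose first that the diagram is bipartite. Set
\[
\gamma=\sum_{I_+}a_j\alpha_j=-\sum_{I_-}a_j\alpha_j,\qquad s_\pm=\prod_{I_\pm}s_j,\qquad \nu(v)=\max_{w\in\cW}(\gamma,wv).
\]
The vector $\gamma$ points along the axis of the affine Coxeter element (cf.\ \cite{Ste}). We have $(\gamma,\alpha_j^\vee)=\pm2a_j$ for $j\in I_\pm$, and $s_\pm\gamma=-\gamma$ modulo $\delta$. The function $F=L+H^\gamma$ on $\R\times V^2$ is subadditive and $T$-invariant, and it equals $L+\nu(\lambda)$ on $\cT$.

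\emph{Step 1: $F\ge0$ everywhere, and $F>0$ on $\cT$.}
Both $\prod_{I_+}e_j^{2a_j}$ and $\prod_{I_-}f_j^{2a_j}$ send an extremal vector of weight $-\gamma$ to one of weight $\gamma$ modulo $\delta$. The corresponding terms of \eqref{H} are $-\sum_{I_\pm}a_j(y_j^0+y_j^1)$. Their mean is $-L$, so $F\geq 0$.

If $y_i^t>0$, decrease $y_i^t$ slightly while fixing $v^t$ and the other $y_j^t$. This decreases $L$, and it preserves $H^\gamma$ by Lemma \ref{lem:H}. Hence $F$ was positive.

\emph{Step 2: $F=0$ outside $\cT$.}
There all $y_j^t\le0$, so the evolution is linear:
\[
y_j^{t+1}+y_j^{t-1}=-\sum_{k\ne j}(\alpha_j,\alpha_k^\vee)\,y_k^t .
\]
This recursion splits in two, according to the colour of $j$ and the parity of $t$. Each part, extended by zero, is a nonpositive solution. For each part, $\sum_ja_jy_j^t$ is a nonpositive affine function of $t$, hence a constant. So each part is a trajectory of $T$.

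By subadditivity and a shift of time, we may assume that $y_j^t=0$ for $j\in I_-$, $t$ even, and for $j\in I_+$, $t$ odd. Then $(\gamma,v^0)=-L$, and $H^\gamma=\nu(v^0)$ by Lemma \ref{lem:H}(ii). It remains to prove that $v^0$ and $\gamma$ lie in a common closed chamber.

We have $v^t=w_tv^0$, where $w_0=1$, $w_t=s_-w_{t-1}$ for odd $t$, and $w_t=s_+w_{t-1}$ for even $t$. Moreover $w_t\gamma=(-1)^t\gamma$ modulo $\delta$, and the signs of the $y_j^t$ give
\begin{equation}\label{sign}
(\beta_j,w_tv^0)\,(\beta_j,w_t\gamma)\ge0\qquad(j\in I,\ t\in\Z).
\end{equation}
Let $h$ be the linear form on the affine root lattice with $h(\beta_j)=|(\alpha_j,\gamma)|>0$. Then $h(s_\pm\beta)=h(\beta)\mp2(\beta,\gamma)$, and so $h(w_t\alpha)=h(\alpha)+2t(\alpha,\gamma)$ for $\alpha\in R$. If $(\alpha,\gamma)\ne0$, the root $w_t\alpha$ changes sign at some step. At that step it must be some $\pm\beta_j$. By \eqref{sign} we get $(\alpha,v^0)(\alpha,\gamma)\ge0$ for all $\alpha\in R$, as required.

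In each of the two parts $v^t$ determines the $y_j^t$, and $s_+s_-$ has finite order on $V$. Thus $T$ has finite order outside $\cT$.

\emph{Step 3: the image.}
Suppose that $L+\sum_ja_j[(\alpha_j,v)]_+>0$. Then there is $x$ with $\max[y_j^0,y_j^1]=y_j(x)+[(\alpha_j,v)]_+>0$ for all $j$. This state lies in $\cT$, and its $\lambda$ is conjugate to $v$ by Lemma \ref{lem:H}(ii). Step 1 gives $L+\nu(v)>0$. Hence $\nu\ge\|\cdot\|$. The reverse inequality is obvious, so $\nu=\|\cdot\|$ and the image is as stated.

\emph{Step 4: properness.}
The terms of $H^\vartheta$ include all $(\alpha,v)$ and all $-(y_j^0+y_j^1)$. Since $\sum_ja_jy_j=L$, a bound on $(L,\lambda)$ bounds the state. A limit of states with $F\geq\varepsilon>0$ lies in $\cT$ by Step 2.

Finally, in type $A_{N-1}$ and for $\lambda_1\ge\dots\ge\lambda_N$, the number $\|\lambda\|$ is the largest total ascent of a cyclic arrangement of the $\lambda_n$. It equals $\sum_n\min[n,N-n](\lambda_n-\lambda_{n+1})$. Thus unfolding doubles $L+\|\lambda\|$. Since $\iota$ induces a closed embedding of phase spaces, and the states of Step 3 exist for every $N$, the case of odd $N$ follows.
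\end{proof}

\section{Scattering data}\label{sec:scat}

\subsection{Reflections with a phase shift}

Regard $(x,v)$ as the line $t\mapsto x+tv$, and define
\begin{equation}\label{star}
s_j*(x,v)=\bigl(s_jx-|y_j(v)|\,\beta_j^\vee,\ s_jv\bigr).
\end{equation}
This map commutes with $T_\emptyset$, and its linear pieces are symplectic.

It describes a collision with a single wall. Indeed, let a trajectory of $T_{\{j\}}$ arrive along a line $\ell$ on which $y_j=c-at$, with $0\le c<a$. Then $y_j^1=c-a$, and $y_j^t=a(t-2)-c$ for $t\ge2$. So the trajectory leaves along $s_j*\ell$.

Define the set of outgoing lines
\[
\cD_S=\{(x,v)\in\cX_S\mid y_j(x+tv)\ge0\text{ for all }j\in S\text{ and all large }t\}.
\]

\begin{lemma}\label{lem:star}
The maps \eqref{star} define an action of $\cW_I$ on $\hat V^2$. The action of $\cW_S$ on $\cX_S$ is properly discontinuous, and each orbit meets $\cD_S$ exactly once. The stabilizer of $(x,v)\in\cD_S$ is generated by the $s_j$, $j\in S$, with $y_j(x)=y_j(v)=0$.
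\end{lemma}

\begin{proof}
For $S\ne I$ set $\rho_S(v)=\frac12\sum|(\beta,v)|\beta^\vee$, summed over the positive roots of $\cW_S$. Then $\rho_S(s_jv)=s_j\rho_S(v)+|y_j(v)|\beta_j^\vee$ for $j\in S$. So in the coordinates $(x+\rho_S(v),v)$ these $s_j$ act linearly. Every Coxeter relation of $\cW_I$ lies in some $\cW_S$ with $S\ne I$, and the first claim follows.

The other claims follow from the corresponding facts for $v$, because the stabilizer of an $S$-dominant $v$ acts on $x$ by ordinary reflections.
\end{proof}

By Proposition \ref{prop:free}, the map
\[
\phi_S=T_\emptyset^{-t}T_S^t\quad(t\gg0)
\]
is a bijection $\cX_S\to\cD_S$, with inverse $T_S^{-t}T_\emptyset^t$ $(t\gg0)$. It satisfies $\phi_ST_S=T_\emptyset\phi_S$. Let $\Phi_S:\cX_S\to\cX_S/\cW_S$ be the induced bijection.

Call $u$ \emph{regular} if $\lambda_S(u)$ is strictly $S$-dominant. Near a regular state one value of $t$ suffices. So there $\phi_S$ is a piecewise-linear local homeomorphism with symplectic pieces.

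\subsection{Cutting an inactive node}

\begin{proposition}\label{prop:cut}
{\rm (i)} If $S\ne I$, then $\Phi_S$ is a homeomorphism.

{\rm (ii)} Let $S\subset I$, $i\in S$, and $u=(x,v)\in\cX_S$ with $y_i(x)>0$. Then $\phi_S(u)\in\cW_S*\phi_{S\setminus i}(u)$.
\end{proposition}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Put $S'=S\setminus i$ and $U=\{(x,v)\in\cX_S\mid y_i(x)>0\}$.

\emph{Step 1: (ii) for regular states.}
Fix an open chamber $\mathcal C$ of $\cW_S$ consisting of $S'$-dominant velocities. Let $w\in\cW_S$ map it to the dominant chamber. On the open set
\[
O=\{(x,v)\mid v\in\mathcal C,\ \phi_{S'}^{-1}(x,v)\in U\}
\]
consider $f(\ell)=w^{-1}*\phi_S\phi_{S'}^{-1}(\ell)$. By Proposition \ref{prop:free}(ii), $f$ preserves $v$, and it suffices to show that $f$ is the identity.

A linear symplectic map which preserves $v$ has the form $(x,v)\mapsto(x+Av,v)$. For fixed $v$, the continuous function $f(x,v)-(x,v)$ therefore takes finitely many values locally. So it is locally constant on the slice $O_v$.

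Choose $\varpi\in\hat V$ with $y_j(\varpi)=\delta_{ij}$. The map $\phi_{S'}$ commutes with translations of $x$ along $\varpi$. Hence $O_v$ is the region above the graph of a continuous function in the direction $\varpi$, and is connected. It is now enough to find one fixed point of $f$ in $O_v$.

Let $x_0$ be strictly $S$-dominant. The ray $x_0+sv$, $s\ge0$, crosses finitely many walls of $\cW_S$, and for generic $x_0$ it crosses them one at a time. Put $\ell=(cx_0,v)$ with $c$ large. The ray stays strictly $S'$-dominant, so $\phi_{S'}(\ell)=\ell$ and $\ell\in O$.

Follow the $T_S$-trajectory of $\ell$. By induction on the number of collisions, it stays within a distance independent of $c$ from the ray $cx_0+sv$ folded into the dominant chamber. Indeed, each collision lasts a bounded time, during which the other $y_k$ $(k\in S)$ are positive of order $c$. It is therefore a collision with a single wall, and it changes the line by some $s_j*$. Hence $\phi_S(\ell)\in\cW_S*\ell$, that is, $f(\ell)=\ell$.

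\emph{Step 2: (ii) in general.}
Let $u\in U$. If all $y_k$ $(k\in S)$ vanished on the line $\phi_S(u)$, this line would be the whole trajectory, contradicting $u\in U$. So there are $k\in S$ and $t$ such that $y_k^t>0$ and the motion is free from time $t$ on.

Near $u$ consider the two maps to the Hausdorff space $\cX_S/\cW_S$ induced by
\[
\phi_{S'}\qquad\text{and}\qquad T_\emptyset^{-t}\phi_{S\setminus k}T_S^t .
\]
They are continuous by induction. By Step 1 both agree with $\Phi_S$ at regular states. These are dense, by Proposition \ref{prop:free}(ii) and because $\Phi_{S'}$ is a homeomorphism. So the two maps agree at $u$, where the second equals $\Phi_S(u)$.

\emph{Step 3: (i).}
We may work in $V_S^2$. Each nonzero state has some $y_k^t>0$, so by (ii) and induction $\Phi_S$ is continuous away from $0$. It is also bijective and positively homogeneous. Hence $|x+\rho_S(v)|+|v|$, evaluated at $\Phi_S(u)$, lies between two positive multiples of $|u|$. Thus $\Phi_S$ is a continuous proper bijection.
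\end{proof}

\section{Isolevel sets of the periodic lattice}\label{sec:iso}

\subsection{The period lattice}

The action $*$ and the maps $\phi_S$ with $S\ne I$ descend to $\R\times V^2$. Since $\delta$ is orthogonal to $V_S$, Proposition \ref{prop:cut} remains true there for $S\ne I$.

\begin{lemma}\label{lem:period}
In the coordinates $(L,z,v)$ with $z=x+\rho(v)$, the action of $\cW_I=Q^\vee\rtimes\cW$ on $\R\times V^2$ is \eqref{action}.
\end{lemma}

\begin{proof}
We have seen that $\cW$ acts linearly on $(z,v)$. The generator $s_0$ sends $v$ to $v'=s_\vartheta v$, and $x$ to $s_\vartheta x+(L+|(\vartheta,v')|)\vartheta^\vee$. Furthermore
\[
\rho(v')-s_\vartheta\rho(v)=\sum_{\alpha>0,\ s_\vartheta\alpha<0}|(\alpha,v')|\,\alpha^\vee .
\]
For $\alpha>0$ the number $(\alpha,\vartheta^\vee)$ is $2$ if $\alpha=\vartheta$, is $1$ for the other roots in this sum, and is $0$ otherwise. So $z$ is sent to $s_\vartheta z+K_{L,v'}\vartheta^\vee$, which is the action of $(\vartheta^\vee,s_\vartheta)$.
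\end{proof}

\subsection{The angle map}

The phase space is covered by the open sets $\{y_i^t>0\}$. On such a set we define
\[
\psi_{i,t}=T_\emptyset^{-t}\,\phi_{I\setminus i}\,T^t .
\]
Its velocity is conjugate to $\lambda$.

\begin{lemma}\label{lem:glue}
If $\lambda(u)$ is regular, the orbit $\cW_I*\psi_{i,t}(u)$ does not depend on $(i,t)$.
\end{lemma}

\begin{proof}
Let $\psi,\psi'$ be two of these maps. The same formulas, with $T_I$ in place of $T$, define local homeomorphisms of $\hat V^2$ near a lift of $u$. They preserve $(\delta,v)$. Consider $f=\psi'\psi^{-1}$ on a small ball $\mathcal B$ centred at $\psi(u)$.

On $\cX_I$, Proposition \ref{prop:cut}(ii) shows that both $\psi$ and $\psi'$ induce $\Phi_I$. So for each $\ell$ in the half-ball $\mathcal B\cap\cX_I$ there is $w_\ell\in\cW_I$ with $f(\ell)=w_\ell*\ell$.

By Lemma \ref{lem:star}, the points of $\cX_I$ with nontrivial stabilizer form a locally finite union of polyhedra of codimension at least two. Their complement in the half-ball is connected and dense. On it $w_\ell$ is locally constant, by proper discontinuity. Hence one element $w$ serves on the whole complement. By continuity it serves at the centre of $\mathcal B$ as well.
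\end{proof}

\begin{lemma}\label{lem:pos}
For all $L$ and $v$, the eigenvalues of $K_{L,v}$ are at least $L+\|v\|$.
\end{lemma}

\begin{proof}
By continuity and equivariance we may assume that $v=\lambda$ is regular and dominant. Since $K_{L,\lambda}=L+K_{0,\lambda}$ is symmetric, it suffices to show that it is invertible whenever $L+\|\lambda\|>0$.

In that case $\cT_{L,\lambda}$ is compact and nonempty by Proposition \ref{prop:range}. Compose each $\psi_{i,t}$ locally with the element of $\cW$ that makes its velocity $\lambda$. We obtain local homeomorphisms $z$ from $\cT_{L,\lambda}$ to $V$. By Lemmas \ref{lem:period} and \ref{lem:glue} they agree modulo $K_{L,\lambda}Q^\vee$. If some $\xi\ne0$ were orthogonal to the image of $K_{L,\lambda}$, then $(\xi,z)$ would be a continuous function on $\cT_{L,\lambda}$ without a maximum.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\Phi$ be a continuous, open and proper map between locally compact metrizable spaces. Suppose that it is a local homeomorphism over a connected dense open subset $\cY'$ of the target. Suppose also that some fibre is a single point, near which $\Phi$ is injective. Then $\Phi$ is a homeomorphism.
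\end{lemma}

\begin{proof}
Over $\cY'$ the map is a finite covering. By properness and openness, all fibres near the given one are single points. So the covering has one sheet. The image is closed and dense, so $\Phi$ is onto. If two points had the same image, the images of disjoint neighbourhoods of them would share a point of $\cY'$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (iv) are Proposition \ref{prop:range} and Lemma \ref{lem:pos}.

(ii) By Lemma \ref{lem:pos}, the action \eqref{action} is properly discontinuous where $L+\|v\|>0$. It is free where moreover $v$ is regular. The part $\cY'\subset\cY$ with regular $v$ is open, dense and connected.

By Proposition \ref{prop:cut}(i) and Lemma \ref{lem:period}, each $\psi_{i,t}$ induces a continuous open map from $\{y_i^t>0\}$ to $\cY$. By Lemma \ref{lem:glue} these maps agree on a dense subset of each overlap, hence on the whole overlap. They define $\Phi:\cT\to\cY$. The relation $\psi_{i,t-1}T=T_\emptyset\psi_{i,t}$ shows that $T$ becomes $z\mapsto z+v$. The map $\Phi$ is a piecewise-linear local homeomorphism over $\cY'$, and it is proper by Proposition \ref{prop:range}.

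Take $u_0=(L,x,0)$ with all $y_j(x)>0$. Near $u_0$, repeated use of Proposition \ref{prop:cut}(ii) shows that $\Phi(u)$ is the orbit of the line $u$. As $u_0$ has trivial stabilizer, $\Phi$ is injective near $u_0$.

Suppose $\Phi(u)=\Phi(u_0)$, and let $y_i^t>0$ for $u$. The line $\phi_{I\setminus i}(T^tu)$ has velocity $0$, so it is the whole $T_{I\setminus i}$-trajectory of $T^tu$. Thus $u=(L,x',0)$, where $x'$ lies in the closed alcove and in the orbit of $x$. This forces $x'=x$. By Lemma \ref{lem:cover}, $\Phi$ is a homeomorphism. The part of $\cY$ lying over $(L,\lambda)$ is $J_{L,\lambda}/\cW_\lambda$.

(iii) The condition that all $y_j(x)$ and $y_j(v)$ are integers is preserved by all $T_S^{\pm1}$ and all $s_j*$. So $u$ is integral if and only if the lines in the orbit $\Phi(u)$ are. For regular $\lambda$ the number of such orbits is the index $[P^\vee:K_{L,\lambda}Q^\vee]$.
\end{proof}

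\begin{example}
Let $R=B_2$, with $\alpha_0=(-1,-1)$, $\alpha_1=(1,-1)$ and $\alpha_2=(0,1)$. Then $P^\vee=\Z^2$, and $Q^\vee$ is the sublattice of vectors with even sum. For $L=-3$ and $\lambda=(2,1)$ we have
\[
p=1,\qquad K_{L,\lambda}=\begin{pmatrix}5&2\\2&3\end{pmatrix},\qquad K_{L,\lambda}^{-1}\lambda=\tfrac1{11}(4,1).
\]
By the theorem there are $22$ lattice points, and they form one orbit. Indeed, the solution of \eqref{toda} with $x^0=(-2,-2)$ and $x^1=(-1,0)$ runs back and forth along
\begin{gather*}
(0,-1),\ (-1,-1),\ (-3,0),\ (-2,-2),\ (-1,0),\ (-1,-1),\\
(-2,-1),\ (-2,0),\ (-1,-2),\ (0,0),\ (-2,-1),\ (-3,-1).
\end{gather*}
\end{example}

\section{Tropical curve and Prym variety}\label{sec:prym}

\subsection{The curve}

Let $R$ be of type $A_{2n-1}$, $D_n$ or $E_n$, with $(\alpha,\alpha)=2$. Let $k$ be the middle node or the branch node of the finite diagram. Call the components of its complement \emph{arms}. On a given arm, $(n)$ denotes the node at distance $n$ from $k$, and $(0)=k$. Fix a regular dominant $\lambda$ with $p=L+\|\lambda\|>0$.

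For $s\ge-\frac12(\alpha_k,\lambda)$ define
\[
\xi(s)=\lambda+s\alpha_k+\sum_{j\ne k}b_j\alpha_j\qquad\text{by}\qquad\min[b_j,(\alpha_j,\xi(s))]=0\quad(j\ne k).
\]
The solution is unique because the Cartan matrix is positive definite. Put $S(s)=\{j\ne k\mid(\alpha_j,\xi(s))=0\}$. Then $\xi'(s)$ is the projection of $\alpha_k$ orthogonal to the roots of $S(s)$, and $\xi(s)$ is dominant. While $S(s)$ contains exactly the first $n-1$ nodes of an arm, we have $(\alpha_{(n)},\xi')=-1/n$. So the node $(n)$ joins $S(s)$ at $s=\sum_{l=1}^nl\,(\alpha_{(l)},\lambda)$.

Let $\Gamma_0\subset V\times\R$ consist of the two paths $(\xi(s),\pm(p/2+[s]_+))$ and the bridge $\{\lambda\}\times[-p/2,p/2]$. Set $\Gamma=\cW\Gamma_0$. The bridge has length $p$. An edge $e$ of a path, with stabilizer $\cW_e$, has length $\Delta s/|\cW_e|$. Extend these lengths $\cW$-invariantly.

The graph $\Gamma$ is modelled on the curves of \cite{Bri}, in which only the $k$-th fundamental character depends on the spectral parameter. We define it directly, and do not prove that it is a limit of those curves. The following is the tropical version of the Prym variety of a Weyl group cover \cite{Don}.

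\begin{definition}
Let $\mathsf H=H_1(\Gamma,Q^\vee)^{\cW}$ be the lattice of invariant cycles $\sum_ec_e\,e$, with the quadratic form $|\cW|^{-1}\sum_e\mathrm{length}(e)\,(c_e,c_e)$. We set $\mathrm{Prym}(\Gamma)=\mathrm{Hom}(\mathsf H,\R)/\mathsf H$, where $\mathsf H$ is embedded by this form.
\end{definition}

\subsection{The period matrix}

\begin{theorem}\label{thm:prym}
The coefficient on the bridge identifies $\mathsf H$ with $Q^\vee$, and the quadratic form with $(\mu,K_{L,\lambda}\mu)$. Hence $\cT_{L,\lambda}\simeq\mathrm{Prym}(\Gamma)$.
\end{theorem}

\begin{proof}
An invariant chain is determined by the vectors $\bar c_e=c_e/|\cW_e|$ on the edges of $\Gamma_0$. It is a cycle when, at each vertex, the signed sum of the $\bar c_e$ has zero projection to the fixed space of the stabilizer.

Let $\mu=\sum_jm_j\alpha_j$ be the coefficient on the bridge. On either path, the edge $s<0$ must carry a multiple $b\alpha_k$. The edges with $s>0$ then carry the projections of $\mu-b\alpha_k$ orthogonal to the roots of $S(s)$. The infinite edge carries $0$ exactly when $b=m_k$. The resulting $c_e$ are sums of $\cW$-conjugates of lattice vectors, so $\mathsf H\simeq Q^\vee$.

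Adding the contributions of the edges, we find that the form equals $p|\mu|^2+G(\lambda,\mu)$, where
\[
G(\lambda,\mu)=2(\alpha_k,\lambda)m_k^2+2\sum_{\text{arms}}\sum_{n\ge1}(\alpha_{(n)},\lambda)\Bigl(m_{(n)}^2+n\sum_{l\ge n}(m_{(l)}-m_{(l+1)})^2\Bigr).
\]
Here $m_{(l)}=0$ beyond the end of an arm. Put $c(\xi,\eta,\eta')=\sum_{\alpha>0}(\alpha,\xi)(\alpha,\eta)(\alpha,\eta')$. It remains to prove
\begin{equation}\label{cubic}
c(\lambda,\mu,\mu)=2(\omega_k,\lambda)|\mu|^2+G(\lambda,\mu),\qquad\|\lambda\|=2(\omega_k,\lambda).
\end{equation}

Write $c_{ijl}=c(\alpha_i,\alpha_j,\alpha_l)$. Since $s_i$ permutes the positive roots other than $\alpha_i$, we have $c_{iii}=8$, and $c(\alpha_i,\eta,\eta')=0$ for $\eta,\eta'\perp\alpha_i$. It follows that $c_{ijl}=0$ whenever two of the indices are distinct and non-adjacent. It also follows that
\[
c_{iij}+c_{ijj}=-2,\qquad c_{iij}+c_{iil}=-4
\]
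for neighbours $j\ne l$ of $i$. Hence $c_{kkj}=-2$ for each neighbour $j$ of $k$; in type $A$ we use the symmetry of the diagram. Going along an arm, we get $c_{(n)(n)(n+1)}=-2n-2$ and $c_{(n)(n+1)(n+1)}=2n$. Therefore
\begin{align*}
c(\alpha_k,\mu,\mu)&=8m_k^2-4m_k\sum_{\text{arms}}m_{(1)},\\
c(\alpha_{(n)},\mu,\mu)&=8m_{(n)}^2+4m_{(n)}\bigl((n-1)m_{(n-1)}-(n+1)m_{(n+1)}\bigr)\\
&\qquad+2n\bigl(m_{(n+1)}^2-m_{(n-1)}^2\bigr).
\end{align*}
These are the values of $2(\omega_k,\lambda)|\mu|^2+G(\lambda,\mu)$ at $\lambda=\alpha_k$ and $\lambda=\alpha_{(n)}$. The first identity in \eqref{cubic} follows by linearity.

The second identity is clear for $g=1$. For $g\geq2$, let $\gamma^+$ be the dominant conjugate of the vector $\gamma$ in the proof of Proposition \ref{prop:range}. Then $\|\lambda\|=(\gamma^+,\lambda)$ for dominant $\lambda$. Each form $G(\omega_j,\cdot)$ vanishes at some $\mu\ne0$. So Lemma \ref{lem:pos} and the first identity give $(2\omega_k-\gamma^+,\omega_j)\ge0$ for all $j$, whence $(2\omega_k-\gamma^+,\gamma^+)\ge0$.

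On the other hand $|\gamma^+|^2=\sum_ja_j^2=|2\omega_k|^2$. The common value is $2n$, $4(n-2)$, $24$, $48$, $120$ for $A_{2n-1}$, $D_n$, $E_6$, $E_7$, $E_8$ respectively. Thus $|2\omega_k-\gamma^+|^2\le0$, and $\gamma^+=2\omega_k$.
\end{proof}

\begin{remark}
If $R$ is not simply-laced, its coroots are the orbit sums of roots of one of the above systems $R'$ under a diagram automorphism $\sigma$. Then $V$ and $Q^\vee$ are the $\sigma$-fixed parts of their counterparts for $R'$, and $\gamma$ is the same for both systems. By \eqref{K}, $K_{L,\lambda}$ is the restriction of the operator of $R'$. So a regular isolevel set of $R$ is the identity component of the $\sigma$-fixed subgroup of the Prym variety of $R'$.
\end{remark}

\section{From open lattices to the UD-pToda}\label{sec:A}

Let $N=g+1$. The UD-pToda acts on the $N$-periodic sequences $(Q_n,W_n)$ with $\sum Q_n<\sum W_n$ by
\[
Q_n'=\min[W_n,Q_n-X_n],\qquad W_n'=Q_{n+1}+W_n-Q_n',
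\]
where $X_n=\min_{0\le k<N}\sum_{l=1}^k(W_{n-l}-Q_{n-l})$. Its conserved quantities \cite{IT08,Tak} are $C_{-1}=\sum(Q_n+W_n)$ and $C_{N-k}$ for $1\le k\le N$. The latter is the least sum of $k$ pairwise non-adjacent entries of the cyclic word $Q_1W_1\cdots Q_NW_N$.

Put $C_N=0$ and $\lambda_k=C_{N-k}-C_{N-k+1}$; these indices exceed those of \cite{IT08} by one. Set $\Sigma=C_{-1}-C_0=\sum W_n$ and $p_n=C_{-1}-2\sum_m\min[\lambda_m,\lambda_n]$.

For generic $C$, the tropical spectral curve $\Gamma_C$ of \cite{IT08} is a ladder. Its rungs have lengths $p_n$, and its side edges have lengths $\lambda_{n+1}-\lambda_n$. A cycle is given by its coefficients on the rungs, which form a vector of $Q^\vee=\{\mu\in\Z^N\mid\sum\mu_n=0\}$. The period form is
\begin{equation}\label{ladder}
\begin{split}
&\sum_np_n\mu_n^2+2\sum_{n<N}(\lambda_{n+1}-\lambda_n)(\mu_1+\dots+\mu_n)^2\\
&\qquad=\sum_n(\Sigma-N\lambda_n)\mu_n^2+\sum_{m<n}|\lambda_m-\lambda_n|(\mu_m-\mu_n)^2 .
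\end{split}
\end{equation}
It is positive definite whenever $\lambda_1\le\dots\le\lambda_N$ and $C_{-1}>2C_0$, since then $p_n\geq C_{-1}-2C_0$. It embeds $Q^\vee$ in $\R^N/\R(1,\dots,1)$, and we write $J_C$ for the quotient torus. For generic $C$ this is the Jacobian $J(\Gamma_C)$.

The generic case of the next theorem was conjectured in \cite{IT08}, and the isomorphism was established in \cite{IT09b}.

\begin{theorem}\label{thm:A}
The isolevel set $\cT_C$ is nonempty if and only if $\lambda_1\le\dots\le\lambda_N$ and $C_{-1}>2C_0$. It is then homeomorphic to the quotient of $J_C$ by the stabilizer of $\lambda$ in $\mathfrak S_N$, and the evolution is $z\mapsto z+\lambda$. For integral $C$, the integral states correspond to the classes of $\rho(\lambda)+\Z^N$.
\end{theorem}

\begin{proof}
Choose $\pi_n$ $(n\in\Z)$, up to a common constant, with $\pi_{n+1}-\pi_n=W_n$. The evolution can be written as
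\begin{equation}\label{dqd}
\begin{gathered}
y_n=W_n-Q_n+X_n,\qquad X_{n+1}=\min[0,y_n],\\
\pi_n'=\pi_n+Q_n-X_n,\qquad Q_n'=Q_n-X_n+X_{n+1}.
\end{gathered}
\end{equation}
Summing over a period gives $\sum[y_n]_+=\sum(W_n-Q_n)>0$, so some $y_i$ is positive.

\emph{Cuts.}
To cut at $i$ is to replace $X_{n+1}$ by $0$ in \eqref{dqd} for all $n\equiv i \pmod N$. After one or more cuts, $x_n^{t+n}:=\pi_n^t$ is on each block a trajectory of the open lattice of type $A$, with walls $x_{n+1}=x_n$. Here $y_n^t=x_{n+1}^{t+n+1}-x_n^{t+n+1}$. The state of a block is equivalent to the data $(x_n^n,x_n^{n+1})_n$. These data can be prescribed freely and determine the trajectory, by a piecewise-linear homeomorphism.

The outgoing lines $\ell_n(s)=\theta_n+sv_n$ satisfy $\ell_{n+N}(s+N)=\ell_n(s)+\Sigma$. Let $s_j$ act on such sequences by \eqref{star} at all positions congruent to $j$. We call the orbit of $(\ell_n)$ the \emph{class} of the cut state.

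Use the coordinates $z=\theta+\rho(v)$ and $v$ on the window $1\le n\le N$. The computation of Lemma \ref{lem:period} applies, with $L$ replaced by the matrix $\mathrm{diag}(\Sigma-Nv_n)$. So the action has the form \eqref{action}, with the period form \eqref{ladder}.

We claim that a further cut at $i$ preserves the class of a cut state if, in the cut system, $y_i>0$ at the present or at the previous time. Suppose $y_i^0>0$. Take the trajectory without the $i$-th wall that agrees with $x$ at the times $i,i+1,i+2$. Differences spread by one site per time step. So the two trajectories agree at $x_n^s$ whenever $|s-i-1|\le1+\mathrm{dist}(n,\{i,i+1\})$. This range contains all $x_n^n$ and $x_n^{n+1}$. Hence the new trajectory is that of the state cut at $i$, and Proposition \ref{prop:cut}(ii) applies. If $y_i^{-1}>0$, use this at time $-1$, and note that the cut does not affect the step from $-1$ to $0$.

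\emph{The angle map.}
Let $\Phi(u)$ be the class of $u$ cut at any $i$ with $y_i^0>0$. Such a cut changes no $y_n^0$, so by the claim $\Phi$ is well defined.

Suppose that $y_i^0>0$ and $y_k^1>0$ with $k\not\equiv i$. Besides \eqref{dqd} we have the backward recursion
\[
y_n^0=W_n^1-Q_{n+1}^1+X^0_{n+2},\qquad X^0_{n+2}=\min[0,y_{n+1}^0].
\]
Both recursions are monotone. So $y_k^1$ stays positive when $Tu$ is cut at $i$, and $y_i^0$ stays positive when $Tu$ is cut at $k$. By the claim, both cut states have the class of $Tu$ cut at $i$ and $k$. Therefore $\Phi$ turns $T$ into $z\mapsto z+v$.

\emph{Conserved quantities.}
Let $y_i>0$. If a selection of non-adjacent entries contains $W_i$, replace the maximal selected run $W_m,\dots,W_i$ ending there by $Q_m,\dots,Q_i$. This lowers the sum by at least $y_i$. So $C_0,\dots,C_g$ do not change when $W_i$ is increased.

For large $W_i$ the evolution follows the cut evolution for as long as we wish. At a late time $Q_n=v_n$ and $W_n\ge Q_n$. Hence $\lambda$ is the increasing rearrangement of $v$.

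\emph{Bijectivity.}
Thus $\Phi$ maps the phase space to the space of classes with $\Sigma>\sum v_n$. By Proposition \ref{prop:cut}(i) it is continuous and open, and it is a local homeomorphism where the $v_n$ are distinct. It is proper, because $Q_n,W_n\ge\lambda_1$ and their sum is $C_{-1}$.

The states with $\lambda=0$ have $Q_n=0$ and $W_n\ge0$. Their lines are the constants $\pi_n$ in increasing order, so distinct such states have distinct classes. Near one with all $W_n>0$ we may cut everywhere, and $\Phi$ is injective there. Lemma \ref{lem:cover} shows that $\Phi$ is a homeomorphism. All the maps used preserve integrality in both directions, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvM} M.~Adler and P.~van Moerbeke, \emph{Linearization of Hamiltonian systems, Jacobi varieties and representation theory}, Adv. Math. \textbf{38} (1980), 318--379.

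\bibitem{Bri} A.~Brini, \emph{$E_8$ spectral curves}, Proc. London Math. Soc. \textbf{121} (2020), 954--1032.

\bibitem{Don} R.~Donagi, \emph{Decomposition of spectral covers}, Ast\'erisque \textbf{218} (1993), 145--175.

\bibitem{HKKR} T.~Hoffmann, J.~Kellendonk, N.~Kutz and N.~Reshetikhin, \emph{Factorization dynamics and Coxeter--Toda lattices}, Comm. Math. Phys. \textbf{212} (2000), 297--321.

\bibitem{II} R.~Inoue and S.~Iwao, \emph{Tropical spectral curves, Fay's trisecant identity, and generalized ultradiscrete Toda lattice}, arXiv:1003.0057.

\bibitem{IKT} R.~Inoue, A.~Kuniba and T.~Takagi, \emph{Integrable structure of box-ball systems: crystal, Bethe ansatz, ultradiscretization and tropical geometry}, arXiv:1109.5349.

\bibitem{IT08} R.~Inoue and T.~Takenawa, \emph{Tropical spectral curves and integrable cellular automata}, arXiv:0704.2471.

\bibitem{IT09a} R.~Inoue and T.~Takenawa, \emph{A tropical analogue of Fay's trisecant identity and the ultra-discrete periodic Toda lattice}, arXiv:0806.3318.

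\bibitem{IT09b} R.~Inoue and T.~Takenawa, \emph{Tropical Jacobian and the generic fiber of the ultra-discrete periodic Toda lattice are isomorphic}, arXiv:0902.0448.

\bibitem{IMS} K.~Intriligator, D.~R.~Morrison and N.~Seiberg, \emph{Five-dimensional supersymmetric gauge theories and degenerations of Calabi--Yau spaces}, Nuclear Phys. B \textbf{497} (1997), 56--100.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KT} K.~Kobayashi and S.~Tsujimoto, \emph{The ultradiscrete Toda lattice and the Smith normal form of bidiagonal matrices}, arXiv:2012.13068.

\bibitem{KM} O.~Kruglinskaya and A.~Marshakov, \emph{On Lie groups and Toda lattices}, arXiv:1404.6507.

\bibitem{KTT} A.~Kuniba, T.~Takagi and A.~Takenouchi, \emph{Bethe ansatz and inverse scattering transform in a periodic box-ball system}, Nuclear Phys. B \textbf{747} (2006), 354--397.

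\bibitem{MS} A.~McDaniel and L.~Smolinsky, \emph{Lax equations, weight lattices, and Prym--Tjurin varieties}, Acta Math. \textbf{181} (1998), 283--305.

\bibitem{MZ} G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Contemp. Math. \textbf{465} (2008), 203--230.

\bibitem{Ste} R.~Steinberg, \emph{Finite subgroups of $SU_2$, Dynkin diagrams and affine Coxeter elements}, Pacific J. Math. \textbf{118} (1985), 587--598.

\bibitem{Tak} T.~Takagi, \emph{Combinatorial aspects of the conserved quantities of the tropical periodic Toda lattice}, arXiv:1401.3395.

\bibitem{Wil} H.~Williams, \emph{$Q$-systems, factorization dynamics, and the twist automorphism}, arXiv:1310.6624.

\end{thebibliography}

\end{document}
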